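\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bK}{\mathbb K}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\p}{\partial}

\title[Nonlinear equations and superpositions]
{Nonlinear differential equations and\\ the representability of their solutions\\ by functions of fewer variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the smooth and analytic versions of Hilbert's thirteenth problem for solutions of nonlinear partial differential equations. We obtain three obstructions, read off directly from the equation, to writing its generic solution as a finite superposition of functions of fewer variables. They show that generic solutions of the Navier--Stokes, Euler, Korteweg--de Vries, nonlinear Schr\"odinger and minimal surface equations have infinite analytic complexity. We give necessary and sufficient conditions for scalar equations of first order and for the equations $u_{xy}=f(x,y,u,u_x,u_y)$. We also prove that a generic vacuum spacetime cannot be expressed through functions of three variables in any coordinate system.
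\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with deciding when the solutions of a nonlinear differential equation in $n$ variables can be built from functions of $n-1$ variables. Two classical examples show that this can happen. The general solutions of $u_{xy}=0$ and of $u_{xy}=e^u$ are, respectively,
\begin{equation}\label{classical}
u=\alpha(x)+\beta(y)\qquad\text{and}\qquad u=\log\frac{2\alpha'(x)\beta'(y)}{(\alpha(x)+\beta(y))^2}\,.
\end{equation}

The study of such formulas goes back to Hilbert's thirteenth problem \cite{Hi}. By the theorems of Kolmogorov and Arnold \cite{Ko,Ar}, every continuous function on a cube is a superposition of continuous functions of one variable and addition. In the analytic category Hilbert observed the opposite: a function of $n$ variables has too many Taylor coefficients to be, in general, a superposition of functions of fewer variables (see also \cite{Os} and the survey \cite{Vi}). This count says nothing about the solutions of a determined system, since they depend precisely on finitely many functions of $n-1$ variables, their Cauchy data.

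Following Beloshapka \cite{B1,B2}, a holomorphic function has \emph{infinite analytic complexity} if it is not such a superposition on any open set. Stepanova \cite{St} proved that the heat equation has solutions of infinite complexity. Recently Beloshapka \cite{B2} settled the problem for homogeneous linear systems with constant coefficients: all solutions are superpositions of functions of $k$ variables if and only if every irreducible component of the spectral variety lies in an affine subspace of dimension at most $k$. His proof perturbs a solution by sums of exponential solutions, which is not possible for a nonlinear equation. To our knowledge the question has remained open for equations such as Korteweg--de Vries, sine-Gordon and Navier--Stokes.

We answer it for a wider notion of superposition, which admits parametric formulas and prescribed functions of any number of variables. Throughout, $\bK=\bR$ or $\bC$, and \emph{smooth} means $C^\infty$ if $\bK=\bR$ and holomorphic if $\bK=\bC$.

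\begin{definition}\label{def}
Let $\cF$ be a countable set of smooth functions which contains addition, each defined on an open subset of some $\bK^d$. A \emph{superposition} on an open set $U\subset\bK^n$ is a finite sequence $w=(w_1,\dots,w_p)$ of smooth functions on $U$ such that $(w_1,\dots,w_n)$ is a coordinate system and each index $j>n$ is of one of two kinds:
\begin{itemize}
\item[--] \emph{fixed}: $w_j=\Phi(w_{i_1},\dots,w_{i_d})$ with $\Phi\in\cF$;
\item[--] \emph{free}: $w_j=\psi_j(s_j)$, where $s_j=(w_{i_1},\dots,w_{i_{n-1}})$ and $\psi_j$ is any smooth function defined near $s_j(U)$.
\end{itemize}
In both cases $i_1,i_2,\ldots<j$. A map $u:U\to\bK^m$ is \emph{representable} if $x_1,\dots,x_n$ and $u^1,\dots,u^m$ all occur in some superposition. It is \emph{explicitly representable} if in addition $w_i=x_i$ for $i\le n$. It is \emph{nowhere} (explicitly) representable if none of its restrictions to a non-empty open set is (explicitly) representable.
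\end{definition}

For $\bK=\bC$ and $\cF=\{+\}$, a nowhere explicitly representable function is a function of infinite analytic complexity.

We consider \emph{normal systems}
\begin{equation}\label{system}
\p_n^{r_a}u^a=F^a\bigl(x,(\p^\alpha u^c)\bigr),\qquad a=1,\dots,m.
\end{equation}
This means that $r_a\ge1$ and that, for some integer weights $\mu_1,\dots,\mu_m$, the function $F^a$ involves only derivatives $\p^\alpha u^c$ with
$$
\alpha_n<r_c\qquad\text{and}\qquad|\alpha|-\mu_c\le r_a-\mu_a\,.
$$
The choice $\mu_a=r_a$ gives the usual Cauchy--Kovalevskaya systems. In particular every scalar analytic equation with non-zero symbol is locally normal, after a linear change of coordinates. Our results use the following notation:
\begin{itemize}
\item[--] a derivative $\p^\alpha u^c$ with $\alpha_n<r_c$ is called \emph{parametric};
\item[--] $\cO$ is a connected open set, in the space of $x$ and of finitely many parametric derivatives, on which $F$ is analytic;
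\item[--] $\chi(\xi)$ is the characteristic polynomial of \eqref{system}, whose coefficients are functions on $\cO$ (see \S\ref{ss:lin});
\item[--] a \emph{Cauchy family} consists of the solutions whose Cauchy data lie in a small ball of a Banach space of analytic functions (see \S\ref{ss:cauchy});
\item[--] \emph{the generic solution} has a property if, for every $\cF$ and every Cauchy family, the property holds for a residual set of data.
\end{itemize}

\begin{theorem}\label{main}
The generic solution of a normal system is nowhere representable in each of the following cases:
\begin{enumerate}[\rm(i)]
\item at some point of $\cO$, the polynomial $\chi$ is not a product of complex linear forms;
\item the system is obtained by solving for $\p_n^ru$ an evolution system
$$
\p_1u=H\bigl(x,(\p^\alpha u)_{\alpha_1=0,\,|\alpha|\le r}\bigr)
$$
of order $r\ge2$, with invertible matrix $\p H/\p(\p_n^ru)$.
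\end{enumerate}
The generic solution is nowhere explicitly representable if
\begin{enumerate}[\rm(i)]\setcounter{enumi}{2}
\item $\chi(\xi)=\prod_i\langle Y_i,\xi\rangle$ for analytic maps $Y_i:\cO\to\bK^n$ with last component $1$, none of which is a function of $x$ alone.
\end{enumerate}
\end{theorem}

Case (i) covers the three-dimensional Navier--Stokes and Euler equations. It also covers all scalar equations of second order whose symbol has rank at least three, such as the nonlinear wave, minimal hypersurface and non-degenerate Monge--Amp\`ere equations for $n\ge3$. Case (ii) covers the heat, Korteweg--de Vries and nonlinear Schr\"odinger equations. Case (iii) has no linear counterpart. It applies, for instance, to minimal surfaces with $\bK=\bC$, although these have the parametric representation of Weierstrass.

For two classical families of equations we obtain a complete answer.

\begin{theorem}\label{iff}
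\begin{enumerate}[\rm(a)]
\item The generic solution of a scalar equation $\p_nu=F(x,u,\p_1u,\dots,\p_{n-1}u)$ is nowhere explicitly representable, unless $F=\sum_{l<n}a_l(x)\p_lu+f(x,u)$.
\item The generic solution of an analytic equation $u_{xy}=f(x,y,u,u_x,u_y)$ is nowhere representable, unless the equation is Darboux integrable.
\end{enumerate}
Conversely, in both exceptional cases there are a finite set $\cF$ and a Cauchy family all of whose members are explicitly representable near its base point.
\end{theorem}

For the Einstein equations one must also allow arbitrary changes of coordinates, which are functions of four variables. The conclusion persists.

\begin{theorem}\label{einstein}
Let $\bK=\bR$. Consider a germ of an analytic Lorentzian vacuum metric in dimension four which has four scalar curvature invariants with independent differentials. Let $(g_b)$ be the family of nearby vacuum metrics, parametrized by their free Cauchy data. For every $\cF$ and a residual set of $b$, there is no smooth chart, on any open set, in which the coefficients of $g_b$ are explicitly representable.
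\end{theorem}

The proofs differentiate a representation with respect to the Cauchy data. Varying a superposition produces a linear superposition, an idea familiar from the work of Vitushkin and Henkin \cite{VH,Vi}; for general integrals of hyperbolic equations it is classical \cite{Go}. The difficulty is that a representation is given for one solution at a time, and need not depend even continuously on it. We overcome this by applying Sard's theorem to finite jets. The free functions are then eliminated with vector fields that annihilate their arguments, as in \cite{St,B2}, but now in a linear equation.

We do not claim a criterion for all normal systems. Our results also concern generic solutions only, so they say nothing about an individual function such as the root of Hilbert's equation of degree seven.

\medskip
Section \ref{s:prel} collects what we need on normal systems, and \S\ref{s:lin} contains the linearization argument. Parts (i) and (ii) of Theorem \ref{main} are proved in \S\ref{s:symbol}. Part (iii) and Theorem \ref{iff}(a) are proved in \S\ref{s:moving}, and Theorem \ref{iff}(b) in \S\ref{s:darboux}. The Einstein equations are treated in \S\ref{s:einstein}.

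\medskip\noindent
{\bf Conventions.} Always $n\ge2$. To \emph{shrink} an open set is to replace it by a non-empty open subset. The principal symbol of a scalar operator $P$ is denoted by $\sigma(P)$.

\section{Preliminaries on normal systems}\label{s:prel}

\subsection{Cauchy families}\label{ss:cauchy}
A \emph{smooth family} is a smooth map $(b,x)\mapsto u_b(x)\in\bK^m$ on $B\times\Omega$, where $B$ is a ball in a separable Banach space and $\Omega\subset\bK^n$ is open. A \emph{variation} of $u_b$ is a function $v=\frac{d}{dt}\big|_{t=0}u_{b+t\dot b}$.

Fix a base point $x^0$ and put $x'=(x_1,\dots,x_{n-1})$. The Cauchy data of \eqref{system} are the restrictions of $\p_n^ju^a$, $j<r_a$, to $x_n=x_n^0$. We take them in the Banach space of series $\sum c_\alpha(x'-x'^0)^\alpha$ with $\sum|c_\alpha|\rho^{|\alpha|}<\infty$, for some $\rho>0$. Let $b_0$ be data whose jet at $x^0$ lies in $\cO$. If $B$ is a small ball around $b_0$, the solutions $u_b$ with data $b\in B$ are defined on a common ball $\Omega$ around $x^0$ and are analytic in $(b,x)$. Such a family is a \emph{Cauchy family}.

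Its existence follows from the Cauchy--Kovalevskaya theorem. Indeed, give $\p^\alpha u^a$ the weight $|\alpha|-\mu_a$. By induction on $\alpha_n-r_a$, the system expresses each derivative through parametric derivatives of no greater weight. So, for large $M$, the formal solution satisfies a usual Cauchy--Kovalevskaya system of orders $M+\mu_a$ with analytic data. The method of majorants gives convergence and bounds that are uniform on a complex ball of data. Each Taylor coefficient is holomorphic in $b$, and hence so is the sum.

For a function $h$ of $x$ and of derivatives of $u$, we write $h[u]$ for its evaluation on $u$.

\begin{lemma}\label{jets}
Let $(u_b)$ be a Cauchy family and $S$ a finite set of parametric derivatives.
\begin{enumerate}[\rm(a)]
\item For each $b$ there is a dense open set of points $x\in\Omega$ at which the map $v\mapsto(\p^\alpha v^c(x))_S$, from variations of $u_b$ to $\bK^S$, is onto.
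\item Let $h\not\equiv0$ be analytic on $\cO\times\bK^d$, the last factor standing for further parametric derivatives. For $b$ in a dense open subset of $B$, the function $h[u_b]$ does not vanish identically on any open subset of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monomial variations of the data give $|S|$ variations whose images at $x^0$ form a basis of $\bK^S$. The corresponding determinant is analytic in $x$, which gives (a).

It also follows that the map sending $(b,x)$ to $x$ and the parametric derivatives of $u_b$ at $x$ is a submersion into $\cO\times\bK^d$ at every point $(b,x^0)$. Hence the closed set $\{b\mid h[u_b]\equiv0\}$ has no interior points. Since $h[u_b]$ is analytic on $\Omega$, this gives (b).
\end{proof}

\subsection{The linearized system}\label{ss:lin}
Fix a member $u_b$ of a Cauchy family and an open set $U\subset\Omega$. Let $\cD$ be the ring of linear differential operators with smooth coefficients on $U$, and $e_1,\dots,e_m$ the standard basis of $\cD^m$. A row $Q=\sum Q_{c,\alpha}\p^\alpha e_c$ acts by $Qv=\sum Q_{c,\alpha}\p^\alpha v^c$. Its \emph{weight} is the largest $|\alpha|-\mu_c$ with $Q_{c,\alpha}\not\equiv0$. If the weight is at most $d$, we set
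$$
\sigma_d(Q)=\sum_{|\alpha|-\mu_c=d}Q_{c,\alpha}\,\xi^\alpha e_c\,.
$$
A row of operators, or of polynomials, is \emph{reduced} if it contains only terms with $\alpha_n<r_c$.

All variations of $u_b$ are annihilated by the rows
$$
L^a=\p_n^{r_a}e_a-\sum_{c,\alpha}\frac{\p F^a}{\p(\p^\alpha u^c)}[u_b]\,\p^\alpha e_c\,,
$$
of weight $r_a-\mu_a$. Let $\Sigma(\xi)$ be the square matrix with rows $\sigma_{r_a-\mu_a}(L^a)$. The \emph{characteristic polynomial} is $\chi=\det\Sigma$. It is homogeneous of degree $\sum r_a$ and monic in $\xi_n$, and its coefficients are functions on $\cO$ evaluated on $u_b$.

\begin{lemma}\label{division}
\begin{enumerate}[\rm(a)]
\item If a row $Q$ of weight at most $d$ annihilates all variations of $u_b$, then $Q=\sum C_aL^a$ with $C_a\in\cD$ of order at most $d-r_a+\mu_a$. In particular $\sigma_d(Q)=c\,\Sigma$ for a polynomial row $c$.
\item Let $R$ be a reduced row, and let $P\in\cD$ have a symbol which at every point is non-zero and coprime to $\chi$. If $PR$ annihilates all variations of $u_b$, then $R=0$.
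\end{enumerate}
\end{lemma}

\begin{proof}
(a) A term of $Q$ in $\p^\alpha e_c$ with $\alpha_n\ge r_c$ is removed by subtracting a multiple of a derivative of $L^c$. The new terms have no greater weight and a smaller value of $\alpha_n-r_c$. Hence $Q=\sum C_aL^a+R$, with $C_a$ of the stated order and $R$ reduced. The row $R$ annihilates all variations, so it vanishes by Lemma \ref{jets}(a) and continuity.

(b) Suppose that $R\ne0$ has weight $d$, and fix a point where $\sigma_d(R)\neq0$. By (a) we have $\sigma(P)\sigma_d(R)=c\,\Sigma$. Multiplying by the adjugate of $\Sigma$, we see that $\sigma(P)$ divides $\chi c$, and therefore $c$. Thus $\sigma_d(R)=c'\Sigma$ for a polynomial row $c'\neq0$. Choose $a$ such that $c'_a$ has the largest degree in $\xi_n$. The $a$-th entry of $c'\Sigma$ then has degree at least $r_a$ in $\xi_n$. This is impossible, because $\sigma_d(R)$ is reduced.
\end{proof}

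\section{Linearization of superpositions}\label{s:lin}

In this section $(u_b)$ is any smooth family and $\cF$ is fixed. We show that if a generic member is representable, then all its variations are annihilated by one product of first order operators.

\subsection{Lifting variations}
We begin with a form of Sard's theorem which requires no transversality.

\begin{lemma}\label{sard}
Let $\pi:B\to\bK^e$ be smooth, let $G'$ be a smooth map from an open subset of $\bK^e\times\bK^d$ to $\bK^k$, and put $G(b,\theta)=G'(\pi(b),\theta)$. For $b$ outside a meagre subset of $B$,
$$
\operatorname{Im}\p_bG(b,\theta)\subset\operatorname{Im}\p_\theta G(b,\theta)\qquad\text{for every $\theta$ with }G(b,\theta)=0.
$$
\end{lemma}

\begin{proof}
Suppose first that $B$ has finite dimension. For $I\subset\{1,\dots,k\}$, let $M_I$ be the submanifold on which the components $G_i$, $i\in I$, vanish and have independent differentials. By Sard's theorem, the critical values of the projections $M_I\to B$ form a $\sigma$-compact set of measure zero, hence a meagre set. Let $b$ lie outside this set and let $G(b,\theta)=0$. Choose a maximal $I$ such that the $dG_i$, $i\in I$, are independent at $(b,\theta)$. Then $\ker dG=T_{(b,\theta)}M_I$ projects onto $T_bB$, as required.

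In general, the rank of $d\pi$ is locally constant on a dense open subset of $B$. This subset is covered by countably many open sets on which $\pi=\iota\circ\pi'$, with $\pi'$ a submersion onto a finite-dimensional ball and $\iota$ smooth. Apply the first case to $G'(\iota(\cdot),\theta)$, and note that preimages of meagre sets under $\pi'$ are meagre.
\end{proof}

The \emph{scheme} of a superposition records its length, the arguments at each index and the functions $\Phi\in\cF$ that are used. There are countably many schemes. A \emph{variation} $\dot w$ of a superposition $w$ is determined by functions $\dot w_1,\dots,\dot w_n$ and by one function $\phi_j$ of $n-1$ variables for each free index, through the rules
$$
\dot w_j=d\Phi\cdot(\dot w_{i_1},\dots,\dot w_{i_d}),\qquad\text{respectively}\qquad \dot w_j=d\psi_j\cdot\dot s_j+\phi_j(s_j).
$$
Let $Z$ be the vector field with $Zw_i=\dot w_i$ for $i\le n$. Induction on $j$ gives
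\begin{equation}\label{variation}
\dot w_j=Zw_j+\sum_{i\le j,\ i\text{ free}}c_{ji}\,\phi_i(s_i),
\end{equation}
where the smooth functions $c_{ji}$ depend only on $w$.

A \emph{relation} is a smooth function $\mathcal R$ of $x$ and of finitely many derivatives of $u$ and $w$, defined on an open set. We write $\dot{\mathcal R}(v,\dot w)$ for its linearization. Fix a countable list of relations containing all the differences $w_j-x_l$ and $w_j-u^a$. Fix also a countable dense set $\Omega_0\subset\Omega$.

\begin{proposition}\label{lift}
There is a residual set $B_*\subset B$ with the following property. Let $b\in B_*$, and let $w$ be a superposition on $U\subset\Omega$ such that finitely many relations $\mathcal R_\nu$ of the list vanish identically on $(u_b,w)$. Then for every variation $v$ of $u_b$, every $x\in U\cap\Omega_0$ and every $N$, there is a variation $\dot w$ of $w$ such that all $\dot{\mathcal R}_\nu(v,\dot w)$ have zero $N$-jet at $x$.
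\end{proposition}

\begin{proof}
Fix a scheme, finitely many relations of order at most $r$, a point $x\in\Omega_0$ and an integer $N$. Let $\theta$ denote a choice of $w_1,\dots,w_n$ and of the free functions $\psi_j$ among polynomials of degree at most $N+r+1$. For $\theta$ in an open subset of a finite-dimensional space, the scheme defines a sequence $w(\theta)$ of germs at $x$. Let $G(b,\theta)$ be the collection of $N$-jets at $x$ of the functions $\mathcal R_\nu[u_b,w(\theta)]$. It depends on $b$ only through a finite jet of $u_b$ at $x$, so Lemma \ref{sard} applies. We let $B_*$ be the complement of the union of the resulting countably many meagre sets.

Now let $b$ and $w$ be as in the statement. Take for $\theta$ the Taylor polynomials of degree $N+r+1$ of $w_1,\dots,w_n$ at $x$, and of $\psi_j$ at $s_j(x)$. Then $w(\theta)$ and $w$ have the same $(N+r+1)$-jet at $x$, so $G(b,\theta)=0$. If $v$ corresponds to $\dot b$, the lemma gives $\dot\theta$ with $dG(\dot b,\dot\theta)=0$. The polynomials $\dot\theta$ determine a variation of $w(\theta)$ and a variation $\dot w$ of $w$. These have the same $(N+r)$-jet at $x$, so $\dot w$ has the required property.
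\end{proof}

\subsection{Elimination of the free functions}
Each $s_j$ takes values in $\bK^{n-1}$. After shrinking $U$ it has constant rank, and there is a nowhere vanishing vector field $X_j$ with $X_js_j=0$. Given such fields and an ordering $j_1,\dots,j_l$ of a set of free indices, we call an operator \emph{adapted} if it has the form
$$
P=P_{j_l}\cdots P_{j_1}\,,
$$
where each $P_j$ is a possibly empty product of operators $X_j+\beta$, with varying smooth functions $\beta$. Its symbol is a product of powers of the non-zero linear forms $\langle X_j,\xi\rangle$.

\begin{lemma}\label{elim}
Consider a finite sum with smooth coefficients
$$
T\phi=\sum_{j\in\{j_1,\dots,j_l\}}\sum_\alpha c_{j\alpha}\,(\p^\alpha\phi_j)(s_j).
$$
After shrinking $U$, there is an adapted operator $P$ with $PT\phi=0$ for all $\phi$.
\end{lemma}

\begin{proof}
Let $j=j_1$. Choose a coefficient $c=c_{j\alpha}\not\equiv0$, if there is one, and shrink $U$ so that it has no zeros. The operator $X_j-c^{-1}X_j(c)$ annihilates the corresponding term. In the other terms with index $j$ it changes only the coefficients, since $X_js_j=0$. It takes terms with another index to finite sums of terms with that same index. So finitely many steps remove the index $j_1$, and we continue with $j_2,\dots,j_l$.
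\end{proof}

\begin{theorem}\label{linear}
Let $b\in B_*$, and let $x_1,\dots,x_n$ and the component $u_b^a$ occur in a superposition $w$ on $U$. Choose vector fields $X_j$ as above and any ordering of the free indices. After shrinking $U$, there is an adapted operator $P$ such that $Pv^a=0$ for every variation $v$ of $u_b$.
\end{theorem}

\begin{proof}
Let $x_l=w_{k_l}$ and $u^a_b=w_{k_0}$. Apply Proposition \ref{lift} to these relations. By \eqref{variation}, the functions
$$
Zx_l+\sum_ic_{k_li}\,\phi_i(s_i)\qquad\text{and}\qquad Zu_b^a+\sum_ic_{k_0i}\,\phi_i(s_i)-v^a
$$
have zero $N$-jet at $x$. Eliminating $Z$, we find that $v^a$ has the same $N$-jet at $x$ as
$$
T\phi=\sum_i\Bigl(c_{k_0i}-\sum_lc_{k_li}\,\p_lu_b^a\Bigr)\phi_i(s_i).
$$
Here $\phi$ depends on $v$, $x$ and $N$, but $T$ does not. Take $P$ from Lemma \ref{elim} and let $N$ be its order. Then $Pv^a$ vanishes on $U\cap\Omega_0$, and hence on $U$.
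\end{proof}

\section{The obstruction given by the symbol}\label{s:symbol}

Let $(u_b)$ again be a Cauchy family of \eqref{system}, and let $b\in B_*$. If $u_b^a$ is representable on some open set, Theorem \ref{linear} and Lemma \ref{division}(a) give, on a smaller one,
\begin{equation}\label{factor}
P_ae_a=\sum_cC_{ac}L^c,\qquad \sigma(P_a)\,e_a=c_a\Sigma\,,
\end{equation}
where $P_a$ is adapted and $c_a$ is a polynomial row. If $u_b$ is representable, then by shrinking repeatedly we obtain \eqref{factor} for all $a$ on one open set $U$.

\subsection{Proof of Theorem \ref{main}(i) and (ii)}
(i) Products of complex linear forms make up a closed algebraic subset of the space of forms of a given degree. So there is an analytic function $h\not\equiv0$ on $\cO$ that vanishes wherever $\chi$ is such a product. Taking determinants in \eqref{factor}, we see that $\chi$ divides $\prod_a\sigma(P_a)$ at every point of $U$. Hence $h[u_b]=0$ on $U$. By Lemma \ref{jets}(b), this does not happen for generic $b$.

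(ii) Write $\xi=(\tau,\xi')$, where $\tau=\xi_1$. Up to an invertible matrix factor on the left, the linearized system is $L'=\p_1-\sum H_\alpha\p^\alpha$. Put $A(\xi')=\sum_{|\alpha|=r}H_\alpha\xi^\alpha$. By hypothesis $\det A(\xi')$ is a non-zero polynomial.

Assign degree $r$ to $\p_1$ and degree $1$ to the other derivatives. Shrink $U$ so that every coefficient of the operators involved is either identically zero or nowhere zero. Since $r\ge2$, the leading part of each first order factor of $P_a$ is a non-zero multiple of $\tau$ or a non-zero linear form in $\xi'$. The leading part $p_a$ of $P_a$ is the product of these. The leading part of $L'$ is $\tau I-A(\xi')$, which has non-zero determinant. The first identity in \eqref{factor} therefore gives
$$
p_a\,e_a=\hat c_a\,\bigl(\tau I-A(\xi')\bigr)
$$
for some polynomial rows $\hat c_a$.

Fix a point of $U$. Choose $\xi'$ such that $A(\xi')$ is invertible and none of the linear forms above vanishes. Let $\tau\in\bC$ be an eigenvalue of $A(\xi')$, with eigenvector $z\neq0$. Then $\tau\ne0$, so $p_a(\tau,\xi')\neq0$. On the other hand $p_a(\tau,\xi')z^a=0$ for all $a$, a contradiction.\qed

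\subsection{An application to fluids}
Formula \eqref{factor} also gives information on each component separately.

\begin{corollary}\label{NS}
For the generic analytic solution of the Navier--Stokes equations
$$
\p_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad\operatorname{div}u=0\qquad(\nu\ne0)
$$
in three space dimensions, each of the four functions $u^1,u^2,u^3,p$ is nowhere representable by functions of three variables.
\end{corollary}

\begin{proof}
Take the third spatial variable as the last coordinate. Solve $\operatorname{div}u=0$ for $\p_3u^3$, and the first two momentum equations for $\p_3^2u^1$ and $\p_3^2u^2$. Solve the third for $\p_3p$, after eliminating $\p_3u^3$ and $\p_3^2u^3$. The result is a normal system with $r=(2,2,1,1)$ and $\mu=(2,2,2,1)$.

Write a covector as $(\tau,\zeta)$ and put $|\zeta|^2=\zeta_1^2+\zeta_2^2+\zeta_3^2$. The rows of $\Sigma$ are polynomial combinations of the rows of the map
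$$
S:(z,q)\longmapsto(f,h)=\bigl(\nu|\zeta|^2z-q\zeta,\ \zeta\cdot z\bigr).
$$
By \eqref{factor}, the product of $\sigma(P_a)$ with the $a$-th row of $S^{-1}$ is polynomial. Now $S^{-1}$ is given by
$$
q=\nu h-\frac{\zeta\cdot f}{|\zeta|^2}\,,\qquad z=\frac{f+q\zeta}{\nu|\zeta|^2}\,,
$$
so each of its rows has an entry $\pm\zeta_i/|\zeta|^2$. The irreducible quadratic form $|\zeta|^2$ would then divide a product of non-zero linear forms, which is impossible.
\end{proof}

For $\nu=0$ the system is normal where $u^3\ne0$, and $\chi$ is a multiple of $(\tau+u\cdot\zeta)^2|\zeta|^2$. Thus Theorem \ref{main}(i) applies to the Euler equations.

\section{The obstruction given by moving characteristics}\label{s:moving}

If $\chi$ splits into linear factors, some free function must have arguments that are constant along a family of characteristics. In an explicit formula these arguments have to be computed before the function is applied. We show that this is impossible if all the characteristics depend on the solution.

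\begin{proof}[Proof of Theorem \ref{main}(iii)]
Add the expressions $\sum_lY_i^l\,\p_lw_j$ to the list of relations, and regard $Y_i[u_b]$ as a vector field. The linearization of its $l$-th component is the reduced row
$$
\Lambda_i^l=\sum_{c,\alpha}\frac{\p Y_i^l}{\p(\p^\alpha u^c)}[u_b]\,\p^\alpha e_c\,,\qquad\text{with }\Lambda_i^n=0.
$$
By the hypothesis and Lemma \ref{jets}(b), for generic $b\in B_*$ none of the tuples $\Lambda_i=(\Lambda^l_i)_l$ vanishes on an open set. Suppose that such a $u_b$ has an explicit representation $w$ on $U$.

Shrink $U$ so that every $s_j$ has constant rank and every $Y_is_j$ is either identically zero or nowhere zero. Call a free index $j$ \emph{characteristic} if $s_j$ has rank $n-1$ and $Y_is_j\equiv0$ for some $i$. For any other free index we can, after shrinking, choose $X_j$ nowhere proportional to any $Y_i$. This is automatic if the rank is $n-1$, and otherwise $\ker ds_j$ has dimension at least two. An adapted operator involving only such indices has a symbol coprime to $\chi$.

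If no index were characteristic, Theorem \ref{linear} and Lemma \ref{division}(b) would give $e_a=0$. So there is a least characteristic index $j$, say with $Y_is_j\equiv0$. Apply Proposition \ref{lift} to the relations $w_l=x_l$ ($l\le n$) and $Y_is_j^k=0$, where $s_j^1,\dots,s_j^{n-1}$ are the components of $s_j$. The first relations say that $Z$ has zero $N$-jet at $x$. The linearizations of the others are
$$
R^kv+Y_i\dot s_j^k\,,\qquad\text{where }R^k=\sum_l(\p_ls_j^k)\,\Lambda_i^l\,.
$$
By \eqref{variation}, $R^kv$ thus has the same $(N-1)$-jet at $x$ as a sum $T^k\phi$ of the form considered in Lemma \ref{elim}. The operator $T^k$ does not depend on $v$, $x$ or $N$. It involves only free indices smaller than $j$, and these are not characteristic.

As in the proof of Theorem \ref{linear}, after shrinking $U$ we obtain operators $P^k$, with symbols coprime to $\chi$, such that $P^kR^k$ annihilates all variations. Lemma \ref{division}(b) gives $R^k=0$ for all $k$. Hence every coefficient of $\Lambda_i$, viewed as a vector in $\bK^n$, lies in $\ker ds_j=\bK Y_i$. Since $\Lambda_i^n=0$ and $Y_i^n=1$, we get $\Lambda_i=0$ on $U$, a contradiction.
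\end{proof}

For example, the minimal surface equation in two variables has
$$
Y_\pm=\Bigl(\frac{-u_xu_y\pm i\sqrt{1+u_x^2+u_y^2}}{1+u_x^2}\,,\,1\Bigr),
$$
so its generic solution has infinite analytic complexity. The same holds for every strictly hyperbolic analytic system $u_t+A(u)u_x=0$ with no constant characteristic speed.

\begin{proof}[Proof of Theorem \ref{iff}(a)]
Here $\chi=\langle Y,\xi\rangle$, with $Y^l=-\p F/\p(\p_lu)$ for $l<n$ and $Y^n=1$. If $Y$ is not a function of $x$ alone, Theorem \ref{main}(iii) applies. Otherwise the equation locally reads $Yu=f(x,u)$, which is the stated form.

In that case, let $s(x)\in\bK^{n-1}$ be the point where the integral curve of $Y$ through $x$ meets the initial hyperplane. Let $\Phi(x,\lambda)$ be the value at $x$ of the solution of $Yu=f(x,u)$ along that curve with initial value $\lambda$. Then $u_b(x)=\Phi(x,b(s(x)))$ near the base point. This is an explicit representation with $\cF=\{+,\Phi,s^1,\dots,s^{n-1}\}$.
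\end{proof}

\section{The equation $u_{xy}=f(x,y,u,u_x,u_y)$}\label{s:darboux}

This section proves Theorem \ref{iff}(b). The equation is normal in the coordinates $x-y$, $x+y$. Its jets have coordinates $x,y,u$, $u_i=\p_x^iu$ and $\bar u_j=\p_y^ju$, and we denote the total derivatives by $D_x,D_y$. The equation is \emph{Darboux integrable} if on some open set of jets there are analytic functions
$$
I(x,y,u,u_1,\dots,u_p),\qquad J(x,y,u,\bar u_1,\dots,\bar u_q),\qquad p,q\ge1,
$$
with $D_yI=D_xJ=0$, $\p I/\p u_p\ne0$ and $\p J/\p\bar u_q\neq0$.

The linearized operator is $L=\p_x\p_y+A\p_x+B_0\p_y+C$, where $A=-f_{u_x}$, $B_0=-f_{u_y}$ and $C=-f_u$. One sequence of \emph{Laplace invariants} is defined by $k_0=D_yB_0+AB_0-C$ and, as long as $k_{i-1}\not\equiv0$, by
\begin{equation}\label{laplace}
B_i=B_{i-1}-\frac{D_xk_{i-1}}{k_{i-1}}\,,\qquad k_i=k_{i-1}+D_yB_i-D_xA\,.
\end{equation}
These are quotients of analytic functions of the jets. The other sequence is obtained by exchanging $x$ and $y$. We use the following theorem of Sokolov--Zhiber \cite{SZ} and Jur\'a\v s--Anderson \cite{JA}: \emph{if each of the two sequences has a term that vanishes identically, then the equation is Darboux integrable.}

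\subsection{Necessity}
Suppose that the equation is not Darboux integrable. By symmetry we may assume that no $k_i$ vanishes identically. By Lemma \ref{jets}(b), for generic $b\in B_*$ each $k_i[u_b]$ is defined and non-zero on a dense open set. Suppose that such a $u_b$ is representable on $U$.

Shrink $U$ so that each $\p_ys_j$ is either identically zero or nowhere zero. In the first case take $X_j=\p_y$, and place these indices last in the ordering. In the second case $X_j$ is nowhere proportional to $\p_y$. Theorem \ref{linear} and Lemma \ref{division}(a) give $P''P'\in\cD L$, where $P''$ is a product of operators $\p_y+\beta$ and $\sigma(P')$ is not divisible by the symbol of $\p_y$. In particular $P'\notin\cD L$. Applying the factors of $P''$ one at a time, we find
\begin{equation}\label{torsion}
0\neq\omega\in\cD/\cD L\qquad\text{with}\qquad(\p_y+\beta)\,\omega=0.
\end{equation}

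The module $\cD/\cD L$ is free over smooth functions, with basis $1,\p_x^i,\p_y^j$ ($i,j\ge1$). Let $d$ bound the order of $\omega$. Shrink $U$ so that $\omega$ remains non-zero and $k_0,\dots,k_d$ are smooth and nowhere zero. Define classes
$$
\epsilon_0=1,\qquad \epsilon_{i+1}=(\p_x+B_i)\epsilon_i\quad(0\le i<d),\qquad \epsilon_{-j}=(\p_y+A)^j\epsilon_0\quad(j\geq1).
$$
They are independent over smooth functions, and $\omega=\sum_{|i|\le d}\lambda_i\epsilon_i$.

We have $(\p_y+A)(\p_x+B_0)=L+k_0$, so $(\p_y+A)\epsilon_1=k_0\epsilon_0$. By induction and \eqref{laplace},
$$
(\p_y+A)\epsilon_{i+1}=(\p_x+B_i)\,k_{i-1}\epsilon_{i-1}+(\p_yB_i-\p_xA)\,\epsilon_i=k_i\epsilon_i\,.
$$
Thus $\p_y+A$ sends every $\epsilon_i$ to a nowhere vanishing multiple of $\epsilon_{i-1}$. If $i$ is the least index with $\lambda_i\not\equiv0$, the coefficient of $\epsilon_{i-1}$ in $(\p_y+\beta)\omega$ is therefore not identically zero. This contradicts \eqref{torsion}.\qed

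\medskip
The argument applies directly to the sine-Gordon equation $u_{xy}=\sin u$, for which all $k_i$ equal $1$ on the solution $u=0$.

\subsection{Sufficiency}
The formula below generalizes \eqref{classical}. It is a form of the superposition formula for Darboux integrable systems, which goes back to Vessiot and was established in general in \cite{AFV}. We include a short proof.

Choose the open set of jets and $I,J$ so that $p+q$ is minimal. Put $z=(u,u_1,\dots,u_{p-1},\bar u_1,\dots,\bar u_{q-1})$. Locally $I$ and $J$ can replace $u_p$ and $\bar u_q$ as coordinates, and then
$$
D_xz=\mathsf A(x,y,z,I),\qquad D_yz=\mathsf B(x,y,z,J).
$$
Since $D_x$ and $D_y$ commute, so do the vector fields
$$
\mathsf X_\alpha=\p_x+\mathsf A(x,y,z,\alpha)\,\p_z\,,\qquad \mathsf Y_\beta=\p_y+\mathsf B(x,y,z,\beta)\,\p_z\,,
$$
for all constants $\alpha,\beta$ in suitable open sets.

We claim that the Lie algebra generated by the $\mathsf Y_\beta$ spans $\ker dx$ at some point $o=(x_0,y_0,z_0)$. Otherwise the Frobenius theorem, at a point of maximal rank, gives a function $K(x,y,z)$ with $D_yK=0$ which is not a function of $x$ alone. Looking at the highest $\bar u_j$ in $D_yK$, we see that $K$ does not depend on any $\bar u_j$. It cannot depend on $x,y,u$ only, since then $K_y+K_u\bar u_1=0$ would force $K=K(x)$. So $K$ could replace $I$, against the minimality of $p+q$.

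Choose elements $V_1,\dots,V_e$ of this Lie algebra which form a basis of $\ker dx$ near $o$, and set
$$
G(t,\cdot)=\exp(t_1V_1)\circ\dots\circ\exp(t_eV_e).
$$
Take a Cauchy family based at $(x_0,y_0)$ whose jets there lie in the chosen open set and project close to $o$. For a member of the family put $M(x,y)=(x,y,z(x,y))$. Along it $I$ equals a function $\alpha(x)$. The field $\mathsf X=\p_x+\mathsf A(x,y,z,\alpha(x))\p_z$ commutes with all $V_i$, because $V_ix=0$. Moreover
$$
M(x,y)=\exp\bigl((x-x_0)\mathsf X\bigr)M(x_0,y).
$$
For $y$ near $y_0$ we can write $M(x_0,y)=G(t(y),M(x_0,y_0))$, with $t$ analytic and $t(y_0)=0$. Commuting the flows gives
$$
M(x,y)=G\bigl(t(y),M(x,y_0)\bigr)
$$
near $(x_0,y_0)$. So $u$ is a fixed analytic function of finitely many functions of $x$ alone or of $y$ alone.\qed

\section{The vacuum Einstein equations}\label{s:einstein}

We first describe the family in Theorem \ref{einstein}. In Gaussian coordinates the given metric is $-dx_0^2+\gamma_{ij}dx_idx_j$, with $\gamma_{ij}(0)=\delta_{ij}$. Put $\kappa=\p_0\gamma$. At $\gamma=\delta$, the principal parts of the four constraints on $x_0=0$ are
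$$
\p_i\p_j\gamma_{ij}-\Delta\operatorname{tr}\gamma\qquad\text{and}\qquad\p_i\kappa_{ij}-\p_j\operatorname{tr}\kappa\,.
$$
So near the origin the constraints can be solved for $\p_3^2\gamma_{11}$, $\p_3\kappa_{11}$, $\p_3\kappa_{13}$ and $\p_3\kappa_{23}$. They then form a Cauchy--Kovalevskaya system for these four components.

The \emph{free Cauchy data} $b$ consist of the data of this system on $x_0=x_3=0$, together with the remaining components of $\gamma$ and $\kappa$ on $x_0=0$. We take them in a small ball as in \S\ref{ss:cauchy}. Solving first the constraints and then the equations $\operatorname{Ric}_{ij}=0$, we obtain an analytic family $g_b$ on a ball $\Omega$. Its members are vacuum metrics by the contracted Bianchi identity. We call \emph{free} those derivatives of $\gamma$ whose values at the origin are prescribed by $b$.

\begin{lemma}\label{wave}
Fix $b$ and $M$. There is a dense open set of points $x\in\Omega$ with the following property. Let $\xi,\eta$ be orthogonal complex null covectors at $x$, with $\eta_0=0$. Then some complex linear combination $v$ of variations of $g_b$ satisfies
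$$
v(y)=\langle\xi,y-x\rangle^M\,\eta\otimes\eta+O(|y-x|^{M+1}).
$$
\end{lemma}

\begin{proof}
As in Lemma \ref{jets}(a), on a dense open set of points $x$ the free derivatives of order at most $M$ of a variation can be prescribed arbitrarily. Choose $v$ so that they agree with those of the plane wave $\langle\xi,y-x\rangle^M\eta\otimes\eta$.

Consider the linearized vacuum equations at the constant metric $g_b(x)$. They are satisfied by the plane wave, which is harmonic, trace-free and divergence-free. They are also satisfied by the lowest homogeneous part of $v$ at $x$. By uniqueness in the two Cauchy problems above, a polynomial solution with zero $0\mu$-components is determined by its free derivatives. Hence $v$ has no terms of degree less than $M$, and its term of degree $M$ is the plane wave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{einstein}]
Let $I_1,\dots,I_4$ be the given invariants, of order at most $q$ in the metric. We use them as coordinates, following Komar \cite{Km}. Let $V,W$ be the gradients of $I_1,I_2$, and define a fifth invariant from the curvature tensor $R$ by
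$$
I_0=(\nabla^qR)(V,\dots,V;V,W,V,W).
$$
For small $B$ and $\Omega$ we have $I_0=\Theta_b(I_1,\dots,I_4)$ on $\Omega$, where $(\Theta_b)$ is a smooth family of scalar functions on a fixed open subset of $\bR^4$.

Enlarge $\cF$ by multiplication, by the partial derivatives of its members, and by the functions expressing $I_0,\dots,I_4$ through the metric and its derivatives. Suppose that the coefficients of $g_b$ are explicitly representable in some chart. By the chain rule, so are $I_0,\dots,I_4$. This says that $\Theta_b$ is representable on an open set, with the chart as $(w_1,\dots,w_4)$.

For generic $b$ we apply Theorem \ref{linear} to $(\Theta_b)$ and pull the result back to $\Omega$. On some open set we obtain an operator $P$, whose symbol is a product of non-zero linear forms, such that
\begin{equation}\label{gauge}
P\Bigl(\dot I_0-\sum_{l=1}^4(\p_l\Theta_b)\,\dot I_l\Bigr)=0
\end{equation}
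for all variations of $g_b$.

Let $N$ be the order of $P$. Take $x$ in this open set and $v$ as in Lemma \ref{wave}, with $M=N+q+2$. The variations of $I_1,\dots,I_4,V,W$ are $O(|y-x|^{N+1})$. The formula for the linearized curvature therefore gives
$$
\dot I_0=c\;\xi(V)^q\,\eta(E)^2\,\langle\xi,y-x\rangle^N+O(|y-x|^{N+1}),\qquad E=\xi(V)W-\xi(W)V,
$$
with a numerical constant $c\ne0$. So \eqref{gauge} yields
\begin{equation}\label{last}
\sigma(P)(x,\xi)\,\xi(V)^q\,\eta(E)^2=0.
\end{equation}

The complex null cone is not covered by finitely many hyperplanes. Choose a null $\xi$ such that $\sigma(P)(x,\xi)$, $\xi(V)$ and $\xi_0$ are non-zero and $\xi^\sharp\notin\operatorname{span}(V,W)$. Then $E$ is not a multiple of $\xi^\sharp$. The null covectors orthogonal to $\xi$ span $\xi^\perp$, so one of them satisfies $\eta(E)\ne0$. Subtracting a multiple of $\xi$ makes $\eta_0=0$, and does not change $\eta(E)$ because $\xi(E)=0$. This contradicts \eqref{last}.
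\end{proof}

The hypothesis on the invariants can be met. The Weyl spinor $\Psi$ of a vacuum metric and its symmetrized first derivative can be prescribed freely at a point \cite{Pe}. The differentials of the quadratic and cubic invariants of $\Psi$ are obtained by contracting this derivative with $\Psi$ and with its Hessian. For $\Psi=z_0^4+z_1^4$ these two quartics are coprime, so they satisfy no relation with linear coefficients. Dually, the two complex differentials can be prescribed arbitrarily, and their real and imaginary parts can be made independent.

Two questions remain. We do not know a criterion valid for all normal systems whose characteristic polynomial splits into linear factors. Also, the order of the operator $P$ grows with the scheme, so the method does not reach superpositions of functions of a fixed finite smoothness.

\end{document}
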